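# The Price of Restricted Adaptivity in Stochastic Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sagnol and Schmidt genannt Waldschmidt introduced $\delta$-delay and $\tau$-shift policies for minimizing the expected makespan on $m$ identical machines. They showed that these policies lose a factor $\Theta(\log\log m)$ when $\delta$ or $\tau$ is of the order of the adaptive optimum OPT. We determine the loss for all values of the parameters. If $\delta$ or $\tau$ equals $\kappa\cdot\mathrm{OPT}$, it is
$$\Theta\Big(\min\Big\{1+\frac{\kappa\log\log m}{\log(2+\kappa)},\ \frac{\log m}{\log\log m}\Big\}\Big).$$
The bound is attained by a deterministic policy that knows only the expected processing times. The loss is thus constant exactly when $\kappa=O(1/\log\log m)$, which answers their open question. A randomized policy that knows nothing about the jobs even achieves Graham's bound up to $(1+o(1))\log_2\log_2m$ times $\delta$ or $\tau$, for arbitrarily correlated processing times. For $\kappa\gg1/\log m$ we also find the leading constants, which differ between the two classes.

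## 1 Introduction

When processing times are uncertain, an assignment of jobs to machines that looked balanced may turn out to be poor. Moving jobs during the execution repairs this, but a move may need advance notice, or may only be possible at scheduled meetings. We ask how much these restrictions cost.

We study the problem $P\,||\,\mathbb E[C_{\max}]$. There are $m$ identical machines and $n$ jobs, which must be processed without preemption. Job $j$ has a random processing time $P_j\ge0$ with finite mean $\mu_j$. Unless stated otherwise, the $P_j$ are independent. A non-anticipatory policy bases each decision on what it has observed so far [10], and OPT is the optimal expected makespan of such a policy. The following two subclasses were introduced in [11].

**Definition 1.1 ($\delta$-delay and $\tau$-shift policies).** In both classes, all jobs are initially assigned to machines, and a job can only start on the machine to which it is currently assigned. A *$\delta$-delay policy* may move an unstarted job at any time $t$, but the job must then wait until time $t+\delta$. A *$\tau$-shift policy* may move unstarted jobs without waiting, but only at the times $\tau,2\tau,\dots$

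We write $\Delta$ for $\delta$ or $\tau$. Let $\rho(m,\kappa)$ be the supremum, over all instances with $m$ machines, of the optimal expected makespan in the class with $\Delta=\kappa\cdot\mathrm{OPT}$, divided by OPT. Statements without a superscript "delay" or "shift" apply to both classes. We assume $m\ge16$ throughout.

**Related Work.** The makespan of Graham's list scheduling is at most $\frac1m\sum_jP_j+\max_jP_j$, so it is a 2-approximation [6]. Fixed assignments can lose a factor $\Omega(\log m/\log\log m)$ against OPT [7], and this order is tight [4]. The best fixed assignment can be approximated within a constant factor [9].

The closest work is that of Sagnol and Schmidt genannt Waldschmidt [11]. For constant $\kappa$ they give an $O(\log\log m)$-approximation, and for small delays and shifts they give the lower bound $\Omega(\kappa\log\log m)$. Their upper bound does not improve as $\kappa\to0$, and they ask whether $\kappa=O(1/\log\log m)$ allows a constant guarantee. We know of no later improvement of these bounds. We take three ideas from their paper: repeated redistribution by expected processing times, the observation that a redistribution squares the remaining load, and the use of Bernoulli jobs for lower bounds (see also [7]).

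Alemán Espinosa et al. [2] limit adaptivity in another way, by reserving a few machines for each job. Additive overheads over the average load have been studied for scheduling in chunks [3] and for work stealing [5, 14]. The overhead bounds for work stealing are logarithmic in the size of the instance, while ours depend only on $m$ and $\Delta$. Trade-offs of the form $(\log m/\log\log m)^{1/r}$ for $r$ rounds, which appear below, are known from parallel balls-into-bins processes [1].

**Our Contribution.** We prove that $\rho(m,\kappa)=\Theta(g(m,\kappa))$ for all $m$ and $\kappa$, with absolute constants, where
$$g(m,\kappa):=\min\Big\{1+\frac{\kappa\ln\ln m}{\ln(2+\kappa)},\ \frac{\ln m}{\ln\ln m}\Big\}.$$
We also give a policy with guarantee $2+(1+o(1))\kappa\log_2\log_2m$ that needs neither independence nor any information about the jobs.

Finally, we determine $\rho$ up to a factor $1+o(1)$. Let $m\to\infty$ and $\kappa=\kappa(m)$. Every such sequence has a subsequence in one of the following two regimes, for which we define a function $\Phi$.

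* *Moderate regime:* $\ln(2+\kappa)=o(\ln\ln m)$. Here $\Phi:=2+c(\kappa)\ln\ln m$, where
$$c^{\rm delay}(\kappa):=\min_{b\in\{2,3,\dots\}}\frac{\kappa+b-2}{\ln b},\qquad c^{\rm shift}(\kappa):=\frac{\kappa}{\ln(\lceil\kappa\rceil+1)}.$$
* *Large regime:* $\kappa\ge(\ln m)^\varepsilon$ for a fixed $\varepsilon>0$. Let $B_r$ solve $B_r^r\ln B_r=\ln m$, so that $B_r\sim(r\ln m/\ln\ln m)^{1/r}$ for fixed $r$. Here, with $r$ ranging over the integers,
$$\Phi^{\rm delay}:=\min_{r\ge0}\big\{r\kappa+(r+1)B_{r+1}\big\},\qquad \Phi^{\rm shift}:=\min\Big\{B_1,\ \min_{r\ge1}\Big(r\kappa+\frac{\ln m}{\kappa^r\ln\kappa}\Big)\Big\}.$$

We show that $\rho=(1+o(1))\Phi$ whenever $\kappa\ln m\to\infty$. For $\tau$-shift policies we exclude sequences $\kappa$ that approach a positive integer from above, where $c^{\rm shift}$ jumps. In particular,
$$\rho=2+o(1)\qquad\text{for }1/\ln m\ll\kappa\ll1/\ln\ln m.$$
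For policies that know only the means, as in [11], the condition $\kappa\ln m\to\infty$ is not needed.

We will use three elementary facts about these functions.

* Both functions $c$ equal $\kappa/\ln2$ for $\kappa\le1$.
* Both are at least $\kappa/\ln(2+\kappa)$, because $z/\ln(2+z)$ is increasing.
* In the large regime, the choice $r=\lceil1/\varepsilon\rceil$ gives $\Phi\le(2\lceil1/\varepsilon\rceil+1)\kappa$ for large $m$.

**Organization.** Section 2 presents the policies and the upper bounds, and Section 3 the lower bounds. Section 4 lists what remains open. The appendix contains the probabilistic tools and the proofs of the longer lemmas.

## 2 Upper Bound

We prove three theorems. The first strengthens the main theorem of [11] under the same assumptions.

**Theorem 2.1.** *For every $\Delta>0$ there is a deterministic policy of the given class that uses only $\Delta$ and the means $\mu_j$, and whose expected makespan is $O(g(m,\kappa))\cdot\mathrm{OPT}$.*

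**Theorem 2.2.** *Let $\delta\ge0$, $w>0$ and $\theta=\delta+w$. There is a randomized policy $\mathrm{RAND}_{\delta,w}$ that is both a $\delta$-delay and a $\theta$-shift policy, uses no prior information about the jobs, and satisfies, for every fixed vector $p$ of processing times,*
$$\mathbb E[C_{\max}]\le\frac1m\sum_jp_j+\max_jp_j+\theta\big(\log_2\log_2m+O(\theta/w)\big).$$

With $\delta=0$ and $w=\tau$, the additive term is $\tau(\log_2\log_2m+O(1))$. With $w=\delta/\sqrt{\ln\ln m}$, it is $\delta(\log_2\log_2m+O(\sqrt{\ln\ln m}))$. For any joint distribution of the $P_j$, the first two terms have expectation at most $2\,\mathrm{OPT}$. By averaging, some fixed choice of the random bits does at least as well on that distribution.

**Theorem 2.3.** *In both regimes $\rho\le(1+o(1))\Phi$. For $\tau$-shift policies we assume that no subsequence of $\kappa$ tends to a positive integer from strictly above. The policies use only $\Delta$, $\kappa$ and the means.*

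Except in Theorem 2.2, we scale time so that $\mathrm{OPT}=1$. Then
$$\Delta=\kappa,\qquad\sum_j\mu_j\le m,\qquad\mathbb E[\max_jP_j]\le1.$$

### The deterministic policy

The rule FLEPT [11, 12] takes the jobs in order of non-increasing mean and appends each one to a list whose total mean is currently smallest. Suppose that it distributes jobs of total mean $M$ to $a$ lists. The following facts are immediate.

* **(F1)** The jobs ahead of any job have total mean at most the final total mean of every list, and hence at most $M/a$.
* **(F2)** The jobs behind any job have total mean at most $M/a$. Indeed, dropping the first job of a list removes at least as much as dropping the last.

**Definition 2.4 (Policy $\mathrm{RLEPT}_{\delta,w}$).** Let $\delta\ge0$, $w>0$ and $\theta=\delta+w$. Round $k=0,1,\dots$ has the *window* $[k\theta,k\theta+w)$. In round $0$ all machines are *available*. In a later round, the available machines are those not processing a job at the end of the previous window. At that moment (initially, for round $0$), all unstarted jobs are distributed to the available machines by FLEPT. During the window, each available machine starts the jobs of its list as early as possible. No other job is started.

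This is a $\delta$-delay policy, and for $\delta=0$ it is a $w$-shift policy. Unlike in [11], the windows may be much shorter than a job, and a machine that was blocked is used again once it is free.

Let $a_k$ be the number of available machines in round $k$. Let $X_k$ be the total mean of the jobs not started before round $k$, divided by $w$. The *history* at round $k$ consists of the processing times of the jobs started earlier. Given the history, the other jobs are still independent and have their original distributions.

For the analysis we choose a threshold $s\in(0,w]$ and put
$$L:=\lceil w/s\rceil,\qquad\gamma:=w/s-L+1\in(0,1],\qquad h:=\sum_j\mathbb P\big(\min\{P_j,w\}>s\big).$$
Separating the realizations above a threshold goes back to [9]. It takes $L$ jobs of length at most $s$ to fill a window. The next lemma shows that, for this reason, a round raises the load to the power $L+1$.

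**Lemma 2.5.** *Condition on the history at round $k$, and let $X=X_k$ and $a=a_k\ge1$. Then:*

*(a) $\mathbb E[X-X_{k+1}]\ge\frac12\min\{X,a/2\}$;*

*(b) $\mathbb E[X_{k+1}]\le X^2/a$, and the probability that some job is left unstarted is at most $X$;*

*(c) $\mathbb E[X_{k+1}]\le X\big((eX/a)^L/\gamma+h/a\big)$.*

*Proof.* A job is left unstarted exactly when the jobs ahead of it have total length at least $w$.

(a) Call a job *early* if the jobs ahead of it have total mean at most $w/2$. By Markov's inequality, it starts with probability at least $1/2$. If some job is not early, then by (F1) every list has total mean above $w/2$, and so do its early jobs. Hence the early jobs have total mean at least $w\min\{X,a/2\}$.

(b) By (F1) and Markov's inequality, each job is left with probability at most $X/a$. If any job is left, then the jobs of this round have total length at least $w$, which has probability at most $X$.

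(c) If $j$ is left, there are two possibilities. Either some job $i$ ahead of $j$ has $\min\{P_i,w\}>s$, or the numbers $u_i=\min\{P_i/s,1\}$ of the jobs ahead of $j$ sum to at least $L-1+\gamma$. We sum the first possibility over $i$ and use (F2) to see that it contributes at most $hX/a$ to $\mathbb E[X_{k+1}]$. For the second, (F1) gives $\sum_i\mathbb E[u_i]\le LX/a$. By Lemma A.2, its probability is at most $(LX/a)^L/(\gamma L!)\le(eX/a)^L/\gamma$. ∎

Call round $k$ *good* if $a_k>m/2$, and *bad* otherwise. An unavailable machine was busy throughout the previous window. So there are at most $2\sum_jP_j/(mw)$ bad rounds, and at most $2/w$ in expectation.

**Lemma 2.6.** *Given the history at any round, the expected number of good rounds from then on that begin with an unstarted job is at most*
$$\log_{L+1}\log_2m+O\big(1+h+1/(\gamma w)\big).$$

If all jobs start within the first $R$ rounds, then $C_{\max}\le R\theta+\max_jP_j$. Therefore
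$$\mathrm{RLEPT}_{\delta,w}\le1+\theta\Big(\log_{L+1}\log_2m+O\big(1+h+1/(\gamma w)\big)\Big).\tag{1}$$

The next lemma controls $h$ and the cost of a fixed assignment.

**Lemma 2.7.** *Let $s>1$.*

*(a) $\sum_j\mathbb E[P_j\mathbf 1_{P_j>s}]\le s/(s-1)$, and hence $\sum_j\mathbb P(P_j>s)\le1/(s-1)$.*

*(b) If FLEPT distributes jobs of total mean at most $\lambda m$ to $m$ machines, then for every $t>0$ the expected maximum load is at most*
$$s\Big(1+\frac{\ln m+e^t\lambda}{t}\Big)+\frac{s}{s-1}.$$

Take $\lambda=1$ and $t=\ln\ln m-\ln\ln\ln m$, and let $s$ tend to $1$ slowly. This shows that FLEPT, used as a fixed assignment, has expected makespan at most $(1+o(1))B_1$.

*Proof of Theorem 2.1.* Take $w=\Delta$. Use $\mathrm{RLEPT}_{\Delta,w}$ for the delay class and $\mathrm{RLEPT}_{0,w}$ for the shift class, so that $\theta\le2\kappa$. Choose $s=w/L$ with $L=\max\{1,\lfloor\kappa/2\rfloor\}$. Then $\gamma=1$ and $\ln(L+1)=\Theta(\ln(2+\kappa))$. If $L=1$, then $h=0$. Otherwise $s\ge2$, and $h\le1$ by Lemma 2.7(a).

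Let $B=\ln m/\ln\ln m$. If $\kappa\le B$, then (1) is $O(1+\kappa+\kappa\ln\ln m/\ln(2+\kappa))=O(g)$.

If $\kappa>B$, then $g=\Theta(B)$ and the bound of Lemma 2.6 is $O(1)$. Let $C'$ be the makespan of the fixed assignment FLEPT, so that $\mathbb E[C']=O(B)$. Let $A$ be the event that some job is not started in round $0$. Outside $A$ we have $C_{\max}=C'$, and $\mathbb P(A)\le\mathbb E[C']/w$. Applying Lemma 2.6 from round $1$ on gives
$$\mathbb E[C_{\max}]\le\mathbb E[C']+1+2\theta/w+\theta\,\mathbb P(A)\cdot O(1)=O(B).\qquad∎$$

### The randomized policy

The policy RLEPT may waste a constant fraction of the capacity while much work remains. To reach Graham's bound we add a warm-up phase. In it, the machines work on one half of the jobs while the other half is being moved.

**Definition 2.8 (Policy $\mathrm{RAND}_{\delta,w}$).** Number the jobs in uniformly random order. To *deal* jobs to a set of machines means to append them to the machines' new lists cyclically, in this order. Initially, all jobs are dealt to all machines. Period $k$ is the interval $[k\theta,(k+1)\theta)$, and $N_k$ is the number of jobs not started before it. Let $\omega$ be the first $k$ such that the total idle time of the machines before $k\theta$ is at least $m\theta$.

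* *Warm-up, $k<\omega$.* Each machine keeps the first $\lfloor N_k/(2m)\rfloor$ jobs that it received in the previous deal, and starts them as early as possible within the period. All other unstarted jobs are dealt to all machines at time $k\theta$ and are not started in this period.
* *Main phase, $k\ge\omega$.* At time $k\theta$, all unstarted jobs are dealt to the $a_k$ machines that are not processing a job. These machines start them as early as possible within $[k\theta+\delta,(k+1)\theta)$. No other job is started.

The warm-up is well defined. Its deal in period $k$ involves at least $N_k/2$ jobs, so every machine receives at least $\lfloor N_{k+1}/(2m)\rfloor$ of them.

Fix $p$. The *history* now records which jobs have been started and which numbers they carry. The policy has not seen any other job. So, given the history, the unstarted jobs are arranged uniformly at random on the remaining numbers. In this subsection we put
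$$x_k:=\frac1m\sum_j\min\{p_j/\theta,1\},\qquad X_k:=\sum_j\min\{p_j/w,1\},$$
where both sums run over the jobs not started before period $k$.

**Lemma 2.9.** *$\mathbb E[x_\omega]=O(1)$.*

**Lemma 2.10.** *Let $\sigma$ be the first $k\ge\omega$ with $a_k>4X_k$. Then $\theta\,\mathbb E[\sigma]\le\frac1m\sum_jp_j+O(\theta^2/w)$.*

*Proof of Theorem 2.2.* Consider a machine that is free at time $\sigma\theta$ but busy at the beginning of some later period. It has worked for at least $w$ time units on jobs counted in $X_\sigma$, so these jobs contribute at least $1$ to $X_\sigma$. There are thus at most $X_\sigma$ such machines, and $a_k\ge a_\sigma/2$ for all $k\ge\sigma$.

In period $k\ge\sigma$, a job has at most $\lceil N_k/a_k\rceil-1\le(N_k-1)/a_k$ jobs ahead of it. So any other given job is ahead of it with probability at most $1/a_k$. The job is left unstarted only if the jobs ahead of it contribute at least $1$ to $X_k$. By Markov's inequality, $\mathbb E[X_{k+1}]\le X_k^2/a_k$, given the history.

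The numbers $y_k=2X_k/a_\sigma$, $k\ge\sigma$, therefore satisfy the hypotheses of Lemma A.1 with $b=2$. As soon as $y_k<1/m$, we have $X_k<1$, and all remaining jobs start in period $k$. Hence the expected time of the last start is at most $\theta(\mathbb E[\sigma]+\log_2\log_2m+4)$. Lemma 2.10 completes the proof. ∎

### The leading constants

In the large regime only a bounded number of redistributions take place, and the length of the last round matters.

**Lemma 2.11.** *Fix an integer $r\ge1$ and reals $s_0>1$ and $\varepsilon'>0$. Let $(\ln m)^{\varepsilon'}\le w\le\ln m$. Modify $\mathrm{RLEPT}_{\delta,w}$ so that round $r$ uses all $m$ machines and has an unbounded window. The expected makespan is then at most*
$$r(\delta+w)+\big(s_0^{r+1}+o(1)\big)\frac{\ln m}{w^r\ln w}+O(1),$$
*where the error terms may depend on $r$, $s_0$ and $\varepsilon'$.*

*Proof of Theorem 2.3.* It suffices to prove the bound along a subsequence of any given subsequence. We start with the moderate regime and may assume $\kappa\to\kappa_0\in[0,\infty]$. Fix a small $\xi>0$, which we let tend to $0$ at the end. For the shift class we always take $\delta=0$ and $w=\kappa$.

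*Case $\kappa_0=0$.* Apply Theorem 2.2, with $w=\xi\kappa$ for the delay class. The bound is $2+(1+\xi)\kappa\log_2\log_2m+o(1)$.

*Case $0<\kappa_0<\infty$.* We apply (1), choosing $s$ so that $h$ and $1/\gamma$ stay bounded. By Lemma 2.7(a), $h$ is bounded if $s=w$ or if $s>1$ is fixed.

* For the shift class, our assumption gives $\lceil\kappa\rceil=\lceil\kappa_0\rceil$ for large $m$. If this value is $1$, take $s=w$. Otherwise fix $s$ with $1<s<\kappa_0/(\lceil\kappa_0\rceil-1)$. In both cases $L=\lceil\kappa\rceil$.
* For the delay class, let $b$ attain the minimum in $c^{\rm delay}(\kappa_0)$. If $b=2$, take $s=w=\xi$. Otherwise take $s=1+\xi$ and $w=(b-2+\xi)s$. In both cases $L+1=b$ and $\theta=\kappa+b-2+O(\xi)$.

As $c$ is continuous along our sequence, (1) is at most $(c(\kappa)+O(\xi)+o(1))\ln\ln m$.

*Case $\kappa_0=\infty$.* Take $w=\xi\kappa$ for the delay class, and $s=w/\lfloor w/2\rfloor$ for both classes. Then $\gamma=1$ and $h\le1$, and (1) is at most $(1+\xi+o(1))\kappa\ln\ln m/\ln\kappa$. This suffices because $c(\kappa)\ge\kappa/\ln(2+\kappa)$.

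In the large regime $\Phi=O(\kappa)$, so we may assume that the same $r$ attains the minimum for all $m$. If $\Phi=B_1$, use the fixed assignment FLEPT. Otherwise $\kappa\le\ln m$. Apply Lemma 2.11 with $(\delta,w)=(0,\kappa)$ for the shift class and with $(\delta,w)=(\kappa,B_{r+1})$ for the delay class. Then let $s_0\to1$. ∎

## 3 Lower Bound

**Theorem 3.1.** *If $\kappa\ln m\to\infty$, then $\rho\ge(1-o(1))\Phi$ in both regimes. Moreover, $\rho(m,\kappa)=\Omega(g(m,\kappa))$ for all $m$ and $\kappa$, with an absolute constant.*

We use $n$ independent jobs. Each is *long*, of length $1$, with probability $q=1/m$. Otherwise it has length $\eta=e^{-m}/m^2$. Since all lengths are positive, starting a job reveals nothing at that same instant. The *weight* of a set of jobs is $q$ times its cardinality. The *light instance* has $n=\lfloor m^2/10\rfloor$, and the *critical instance* has $n=\lfloor m^2-m^{5/3}\rfloor$.

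**Lemma 3.2.** *Both instances have $\mathrm{OPT}=1+o(1)$, and the light instance has $\mathrm{OPT}\le1$.*

The main lemma handles arbitrary policies, including those that move different jobs at different times. It splits the execution into stages. In stage $k$, the remaining load is raised roughly to a power $b_k$, and a larger power takes more time. All error terms are uniform over the policies.

**Lemma 3.3.** *Consider either instance and any policy of the given class. Let $t_0$ be a fixed multiple of $\Delta$, and let $0\le x_0\le\frac12\ln m$. Suppose that, with probability $1-o(1)$, the jobs not started before $t_0$ have weight at least $me^{-x_0}$. Then, with probability $1-o(1)$, there are $r\ge0$ and integers $b_0,\dots,b_r\ge2$, with maximum $b^*\le\ln m+1$, such that*
$$b_0\cdots b_r\,\big(x_0+\ln b^*+O(\ln\ln(b^*+1))\big)\ge(1-o(1))\ln m\tag{2}$$
*and the following holds.*

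* *For a $\delta$-delay policy, $C_{\max}\ge t_0+\sum_{k<r}(\delta+b_k-2)+b_r-1$.*
* *For a $\tau$-shift policy, $C_{\max}\ge t_0+r\tau+b_r-1$. Moreover, $b_k\le\lceil\tau\rceil+1$ for all $k$, with equality for $k<r$.*

The additive constant $2$ in $\Phi$ comes from the critical instance. There, almost every machine must receive exactly one long job, and each redistribution reduces the number of machines still lacking one by at most a constant factor.

**Lemma 3.4.** *Let $\Delta\le1$ and $\Delta\ln m\to\infty$, and put $k_0=\lfloor1/\Delta\rfloor$. In the critical instance, with probability $1-o(1)$, the jobs not started before time $k_0\Delta$ have weight at least $me^{-5k_0-1}$.*

*Proof of Theorem 3.1.* We may again pass to subsequences. By Lemma 3.2, $\Delta=(1+o(1))\kappa$. It is enough to show $C_{\max}\ge(1-o(1))\Phi$ on the event of Lemma 3.3.

*Moderate regime.* By the definition of $c$, Lemma 3.3 gives $C_{\max}\ge t_0+1-\Delta+c(\Delta)\sum_{k\le r}\ln b_k$ in both classes. Taking logarithms in (2) yields
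$$C_{\max}\ge t_0+1-\Delta+c(\Delta)\Big(\ln\ln m-\ln\big(x_0+O(\ln\ln m)\big)-o(1)\Big).\tag{3}$$

Suppose first that $\kappa\ln\ln m\to\infty$. Use the light instance with $t_0=0$ and $x_0=3$. Here $\Delta\le\kappa$, so $c(\Delta)\ge(1-o(1))c(\kappa)$. Both $1$ and $\Delta$ are $o(c(\kappa)\ln\ln m)$, so (3) gives the claim.

Otherwise we may assume $\kappa=O(1/\ln\ln m)$. Use the critical instance and Lemma 3.4, with $t_0=k_0\Delta\ge1-\Delta$ and $x_0=O(1/\kappa)=o(\ln m)$. Now $c(\Delta)=\Delta/\ln2$ and $\kappa\ln(1/\kappa)\to0$. So (3) gives $C_{\max}\ge\Phi-o(1)$.

*Large regime.* Use the light instance with $t_0=0$ and $x_0=3$. If $r\ge2\lceil1/\varepsilon\rceil+1$, then $C_{\max}\ge r\Delta\ge(1-o(1))\Phi$. Otherwise $r$ is bounded. Then (2) forces $b^*\to\infty$ and
$$b_0\cdots b_r\ln b^*\ge(1-o(1))\ln m.$$
Let $\bar b$ be the arithmetic mean of the $b_k$. Since $b_0\cdots b_r\le\bar b^{\,r+1}$ and $b^*\le(r+1)\bar b$, we get $\bar b\ge(1-o(1))B_{r+1}$.

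For the delay class, $C_{\max}\ge r\delta+(r+1)(\bar b-2)\ge(1-o(1))\Phi$. The same argument covers the shift class if $r=0$. For the shift class with $r\ge1$, we have $b_0=\dots=b_{r-1}=b^*\sim\kappa$. Hence $b_r\ge(1-o(1))\ln m/(\kappa^r\ln\kappa)$, and the claim follows.

*The uniform bound.* Suppose that $\rho/g\to0$ along a sequence of pairs $(m,\kappa)$. Since $\rho\ge1$, we have $g\to\infty$. Hence $m\to\infty$ and $\kappa\ln m\to\infty$. Some subsequence lies in one of the two regimes. In the moderate regime $\Phi\ge g$, and in the large regime $\Phi\ge\min\{\kappa,B_1\}=\Omega(\varepsilon g)$. Both contradict the first part. ∎

For $\kappa=O(1/\ln m)$ we have $\Phi=2+o(1)$. A variant of Graham's tight example shows that this value, too, is optimal if only the means are known.

**Proposition 3.5.** *Every possibly randomized non-anticipatory policy whose prior information consists of the means and the value OPT has ratio at least $2-o(1)$.*

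*Proof.* Take $m^2$ jobs of length $1/m$, and $\lceil m^{3/2}\rceil$ jobs of length $1$ with probability $1/m$ and length $0$ otherwise. All means equal $1/m$. With probability $1-o(1)$, the number of jobs of length $1$ is $\Theta(\sqrt m)$. List scheduling with the random jobs first shows that $\mathrm{OPT}\le1+o(1)$.

Now name the jobs in uniformly random order. Given their multiset, the lengths appear in uniformly random order as the policy starts the jobs. With probability $1-o(1)$, one of the last $\lceil m^{7/4}\rceil$ jobs started has length $1$. Before it, $(1-o(1))m^2$ jobs of length $1/m$ have been started, so it starts no earlier than time $1-o(1)$. Hence some naming forces expected makespan $2-o(1)$. ∎

## 4 Conclusion

The price of restricted adaptivity is $\Theta(g(m,\kappa))$ for both classes and all parameters. Graham's guarantee of $2$ is recovered asymptotically exactly when $\kappa=o(1/\log\log m)$. Reassignments stop helping, up to constant factors, at $\kappa\approx\log m/\log\log m$.

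Two questions about the leading constant remain open. First, for $\kappa=O(1/\log m)$ and policies that know the full distributions, we only obtain $1\le\rho\le2+o(1)$. It would be interesting to know how small $\kappa$ must be for $\rho$ to tend to $1$. Second, we have not described the transition of $\rho^{\rm shift}$ when $\kappa$ approaches a positive integer from above.

## References

[1] M. Adler, S. Chakrabarti, M. Mitzenmacher, L. Rasmussen. Parallel randomized load balancing. *Random Structures & Algorithms* 13, 1998.

[2] D. Alemán Espinosa, N. Garg, S. Ibrahimpur, N. Olver, C. Swamy. Stochastic load balancing with machine reservations. IPCO 2026; arXiv:2607.25183.

[3] H. Bast. On scheduling parallel tasks at twilight. *Theory of Computing Systems* 33:489–563, 2000.

[4] F. Eberle, A. Gupta, N. Megow, B. Moseley, R. Zhou. Configuration balancing for stochastic requests. *Mathematical Programming*, 2025.

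[5] N. Gast, M. Khatiri, D. Trystram, F. Wagner. A new analysis of work stealing with latency. arXiv:1805.00857.

[6] R. L. Graham. Bounds for certain multiprocessing anomalies. *Bell System Technical Journal* 45:1563–1581, 1966.

[7] A. Gupta, A. Kumar, V. Nagarajan, X. Shen. Stochastic load balancing on unrelated machines. *Mathematics of Operations Research* 46:115–133, 2021.

[8] G. H. Hardy, J. E. Littlewood, G. Pólya. *Inequalities.* Cambridge University Press, 1952.

[9] J. Kleinberg, Y. Rabani, É. Tardos. Allocating bandwidth for bursty connections. *SIAM Journal on Computing* 30:191–217, 2000.

[10] R. H. Möhring, F. J. Radermacher, G. Weiss. Stochastic scheduling problems I: general strategies. *Zeitschrift für Operations Research* 28:193–260, 1984.

[11] G. Sagnol, D. Schmidt genannt Waldschmidt. Restricted adaptivity in stochastic scheduling. ESA 2021, LIPIcs 204, 79:1–79:14; arXiv:2106.15393.

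[12] G. Sagnol, D. Schmidt genannt Waldschmidt, A. Tesch. The price of fixed assignments in stochastic extensible bin packing. WAOA 2018, 327–347.

[13] J. P. Schmidt, A. Siegel, A. Srinivasan. Chernoff–Hoeffding bounds for applications with limited independence. *SIAM Journal on Discrete Mathematics* 8:223–250, 1995.

[14] M. Tchiboukdjian, N. Gast, D. Trystram. Decentralized list scheduling. arXiv:1107.3734.

## A Useful results in probability theory

**Lemma A.1.** *Let $b\ge2$, and let $\frac12\ge y_0\ge y_1\ge\dots\ge0$ be adapted to a filtration $(\mathcal F_i)$ with $\mathbb E[y_{i+1}\mid\mathcal F_i]\le y_i^b$. The expected number of indices $i$ with $y_i\ge1/m$ is at most $\log_b\log_2m+3$.*

*Proof.* Let $\nu=\lceil\log_b\log_2m\rceil$. Applying Jensen's inequality $\nu$ times gives $\mathbb E[y_{i+\nu}^{\,b^{-\nu}}]\le\mathbb E[y_i]$. Also $\mathbb E[y_i]\le2^{-i-1}$, since $y^b\le y/2$ on $[0,\frac12]$. As $m^{b^{-\nu}}\le2$, Markov's inequality yields $\mathbb P(y_{i+\nu}\ge1/m)\le2^{-i}$. The expected number is therefore at most $\nu+2$. ∎

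The next bound uses the method of symmetric polynomials from [13].

**Lemma A.2.** *Let $u_1,\dots,u_N\in[0,1]$ be independent, let $L\ge1$ be an integer, and let $\gamma>0$. Then*
$$\mathbb P\Big(\sum_iu_i\ge L-1+\gamma\Big)\le\frac{(\sum_i\mathbb E[u_i])^L}{\gamma\,L!}.$$

*Proof.* Let $S_L$ be the elementary symmetric polynomial of degree $L$. For fixed $u$, let $H$ be a sum of independent Bernoulli variables with means $u_i$. Then $S_L(u)=\mathbb E\binom HL\ge\mathbb E[H]-L+1=\sum_iu_i-L+1$. Moreover, $\mathbb E[S_L(u)]=S_L(\mathbb E[u])\le(\sum_i\mathbb E[u_i])^L/L!$. Now apply Markov's inequality. ∎

**Lemma A.3 (Maclaurin's inequality, see [8]).** *If $z_1,\dots,z_N\ge0$ have average $\bar z$, and $S$ is a uniformly random $k$-element subset of the indices, then $\mathbb E[\prod_{j\in S}z_j]\le\bar z^{\,k}$.*

**Lemma A.4.** *Let $G_1,\dots,G_m$ be independent and geometric on $\{1,2,\dots\}$ with parameter $q$. Let $q\le d\le1$, and let $z_1,\dots,z_m$ be reals with $\sum_iz_i^+\ge\zeta>0$. Then*
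$$\mathbb P\Big(\sum_i(z_i+d-qG_i)^+<\frac{d\zeta}6\Big)\le\frac{24}{d\zeta}.$$

*Proof.* Put $Y_i=(z_i+d-qG_i)^+$. We have $\mathbb P(qG_i\le d)=1-(1-q)^{\lfloor d/q\rfloor}\ge1-e^{-d/2}\ge d/3$. Hence $\mu:=\sum_i\mathbb E[Y_i]\ge d\zeta/3$.

Next, $\operatorname{Var}Y_i\le2\,\mathbb E[Y_i]$. If $z_i+d\le2$, this holds because $0\le Y_i\le2$. Otherwise $\mathbb E[Y_i]\ge1\ge\operatorname{Var}(qG_i)\ge\operatorname{Var}Y_i$. Chebyshev's inequality now gives $\mathbb P(\sum_iY_i<\mu/2)\le8/\mu$. ∎

## B Omitted proofs of Section 2

*Proof of Lemma 2.6.* Let the rounds continue forever. Only finitely many of them are bad. Let $Y_i$ be the value of $X_k$ at the $i$-th good round under consideration, and put $y_i=4eY_i/(\gamma m)$. These sequences are non-increasing, and $Y_i\le m/w$. Given the history at the $i$-th good round, Lemma 2.5(b) and (c) yield
$$\mathbb E[y_{i+1}]\le y_i^2\qquad\text{and}\qquad\mathbb E[y_{i+1}]\le y_i\big(y_i^L/2+2h/m\big).\tag{4}$$
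We split the good rounds into three consecutive groups.

*Rounds with $y_i>1/2$.* By Lemma 2.5(a), each of them decreases $Y_i$ by at least $\gamma m/(16e)$ in conditional expectation. So their expected number is at most $16e/(\gamma w)$.

*Rounds with $y_i\le1/2$ and $y_i^L\ge4(h+1)/m$.* Here $y_i\ge1/m$, and (4) gives $\mathbb E[y_{i+1}]\le y_i^{L+1}$. Replace $y_i$ by $0$ after the end of this group and apply Lemma A.1. The expected number of these rounds is at most $\log_{L+1}\log_2m+3$.

*The remaining rounds.* Let $i$ be the first of them. As $Y_i\le m/4$, (4) gives $\mathbb E[Y_{i+1}]\le4(h+1)Y_i/m\le h+1$. By the first part of (4), the expectation at least halves in every further good round. By Lemma 2.5(b), the $j$-th good round leaves a job with conditional probability at most $Y_j$. So in expectation at most $2+2(h+1)$ rounds of this group begin with an unstarted job. ∎

*Proof of Lemma 2.7.* (a) Let $\pi=\mathbb P(\max_jP_j\le s)$. Markov's inequality gives $\pi\ge1-1/s$. The events "$j$ is the only job longer than $s$" are disjoint. By independence,
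$$1\ge\mathbb E[\max_jP_j]\ge\pi\sum_j\mathbb E[P_j\mathbf 1_{P_j>s}].$$

(b) Let $U_i$ be the sum of $\min\{P_j/s,1\}$ over all jobs of list $i$ except the last. The maximum load is at most $s+s\max_iU_i+\sum_jP_j\mathbf 1_{P_j>s}$. By (F1), $\mathbb E[U_i]\le\lambda$. Since $e^{tu}\le1+e^tu$ on $[0,1]$, independence gives $\mathbb E[e^{tU_i}]\le\exp(e^t\lambda)$. By Jensen's inequality,
$$t\,\mathbb E[\max_iU_i]\le\ln\sum_i\mathbb E[e^{tU_i}]\le\ln m+e^t\lambda.$$
Part (a) bounds the remaining sum. ∎

*Proof of Lemma 2.9.* Put $v_j=\min\{p_j/\theta,1\}$. Let $I_k$ be the total idle time in period $k$, divided by $m\theta$. Condition on the history at a period $k<\omega$ with $x_k\ge16$.

We have $N_k\ge mx_k\ge2m$, so machine $i$ keeps a uniformly random set of at least $N_k/(4m)$ unstarted jobs. Let $Q_i$ be the sum of their $v_j$. Using $e^{-v}\le1-v/2$ on $[0,1]$ and Lemma A.3, we obtain
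$$\mathbb P(Q_i<1)\le e\,\mathbb E[e^{-Q_i}]\le e\Big(1-\frac{mx_k}{2N_k}\Big)^{N_k/(4m)}\le e^{1-x_k/8}\le\frac12.$$

Let $\phi_i\theta$ be the time in the period during which machine $i$ is not occupied by a job from an earlier period. The history determines $\phi_i\in[0,1]$. If $Q_i\ge1$, the machine is never idle in the period, and the $v_j$ of the jobs it starts sum to at least $\phi_i$. Hence
$$\mathbb E[I_k]\le e^{1-x_k/8}\,\frac1m\sum_i\phi_i,\qquad\mathbb E[x_k-x_{k+1}]\ge\frac1{2m}\sum_i\phi_i.$$
It follows that
$$\mathbb E[I_k]\le2e\;\mathbb E\int_{x_{k+1}}^{x_k}e^{-u/8}\,du.$$

The $v_j$ of the jobs that one machine starts in one period sum to at most $2$, so $x_{k+1}\ge x_k-2$. Let $y\ge16$. If $x_\omega\ge y$, then $x_k\ge y$ for all $k<\omega$. Also $\sum_{k<\omega}I_k\ge1$ by the definition of $\omega$. Therefore
$$\mathbb P(x_\omega\ge y)\le\mathbb E\sum_{k<\omega}I_k\mathbf 1_{x_k\ge y}\le2e\int_{y-2}^\infty e^{-u/8}\,du.$$
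Integrating over $y$ proves the lemma. ∎

*Proof of Lemma 2.10.* Put $v_j=\min\{p_j/w,1\}$, and condition on the history at a period $k$ with $\omega\le k<\sigma$. We claim that $\mathbb E[X_k-X_{k+1}]\ge a_k/9$.

This is trivial if $a_k=0$. If $N_k\le a_k$, all jobs start, and the decrease is $X_k\ge a_k/4$. Otherwise, each of the $a_k$ lists is a uniformly random set of at least $N_k/(2a_k)$ jobs. A list decreases $X_k$ by at least $\min\{\sum_jv_j,1\}\ge1-\prod_j(1-v_j)$, where $j$ runs over the list. By Lemma A.3, the expectation of this is at least $1-e^{-X_k/(2a_k)}\ge1-e^{-1/8}\ge1/9$. This proves the claim.

Summing over $k$ and using $X_\omega\le(\theta/w)mx_\omega$ and Lemma 2.9, we obtain
$$\mathbb E\sum_{\omega\le k<\sigma}a_k\le9\,\mathbb E[X_\omega]=O(m\theta/w).$$

We now count idle time. The warm-up contains less than $2m\theta$ of it, and period $\sigma-1$ at most $m\theta$. Let $\omega\le k\le\sigma-2$. A machine that is processing a job at both times $k\theta$ and $(k+1)\theta$ received no job in period $k$, so it was busy throughout. Hence period $k$ contains at most $(a_k+a_{k+1})\theta$ idle time. Altogether,
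$$m\sigma\theta\le\sum_jp_j+3m\theta+2\theta\sum_{\omega\le k<\sigma}a_k.$$
Taking expectations proves the lemma. ∎

*Proof of Lemma 2.11.* Choose $s=w/L$ with $L=\lfloor w/s_0\rfloor$. Then $s\ge s_0$, $s\to s_0$, $\gamma=1$ and $h=O(1)$.

In any round, the number of unavailable machines is at most $\sum_j\min\{P_j/w,1\}$. This sum has mean and variance at most $m/w$. So, with probability $1-O(1/m)$, the rounds $0,\dots,r-1$ are all good.

Put $y_k=4eX_k/m$, so that $y_k\le4e/w\le1/e$ for large $m$. Let $L'=L-\ln\ln m=(1-o(1))w/s_0$. By Lemma 2.5(c) and Markov's inequality, a good round satisfies
$$y_{k+1}\le\ln m\cdot y_k\big(y_k^L/2+2h/m\big)\le\max\{y_k^{L'},m^{-1/2}\}$$
with conditional probability at least $1-1/\ln m$. So with probability $1-O(1/\ln m)$ we have $y_r\le e^{-x}$, where
$$x:=\min\Big\{(L')^r\ln\frac w{4e},\ \frac12\ln m\Big\}.$$

The makespan is at most $r\theta+\max_jP_j$ plus the maximum load of the lists of round $r$. We bound this load by Lemma 2.7(b), given the history.

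If $y_r\le e^{-x}$, take $\lambda=we^{-x}$ and $t=x-\ln w=(1-o(1))x$. The expected maximum load is then at most
$$(s_0+o(1))\frac{\ln m}x+O(1)\le\big(s_0^{r+1}+o(1)\big)\frac{\ln m}{w^r\ln w}+O(1).$$
Otherwise, $\lambda=t=1$ gives the bound $O(\ln m)$. This case contributes $O(1)$ to the expectation. ∎

## C Omitted proofs of Section 3

The jobs are identically distributed and are not observed before they start. We may therefore draw their lengths from $m$ independent i.i.d. sequences, where the $k$-th job started on machine $i$ receives the $k$-th entry of sequence $i$.

For a fixed time $t$, let $G_i$ be the position of the first long entry in the part of sequence $i$ not used before $t$. The $G_i$ are independent and geometric with parameter $q$. They are also independent of all decisions up to and including time $t$. During $[t,t+1)$, machine $i$ starts jobs of total weight at most $qG_i$.

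Let $K$ denote the total number of long jobs.

*Proof of Lemma 3.2.* Clearly $\mathrm{OPT}\ge\mathbb P(K\ge1)=1-o(1)$. In list scheduling, all machines are busy until the last job to finish is started. At that time, some machine has received at most a $1/m$ share of the other long jobs. So the makespan is at most $\lceil K/m\rceil+n\eta\le\lceil K/m\rceil+e^{-m}$.

In the critical instance, $\mathbb E[K]\le m-m^{2/3}$ and $\operatorname{Var}K\le m$. Hence
$$\mathbb E\lceil K/m\rceil\le1+\mathbb P(K>m)+\mathbb E[(K-m)^+]/m=1+o(1).$$
In the light instance, $\mathbb P(K=0)\ge e^{-2qn}\ge e^{-m/5}$. For integers $j\ge1$, we have $\mathbb P(K\ge jm)\le\binom n{jm}q^{jm}\le(e/10)^{jm}\le e^{-jm}$. Hence $\mathrm{OPT}\le1-e^{-m/5}+3e^{-m}\le1$. ∎

*Proof of Lemma 3.3.* Put $\Gamma=\ln^3m$ and $f(j)=\ln(60j\ln^2j)$ for $j\ge2$. The function $f$ is increasing, and $f(2)>4$.

*One stage.* Fix a time $t$ and a number $x\ge0$. In the shift class, $t$ is a multiple of $\tau$. For $l\ge1$ define
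$$d_l=\frac{e^{-x}}{5(l+1)\ln^2(l+1)},\qquad\zeta_0=\frac{me^{-x}}2,\qquad\zeta_l=\frac{d_l\,\zeta_{l-1}}{12}.$$
Since $\sum_{j\ge2}1/(j\ln^2j)\le1/(2\ln^22)+1/\ln2<5/2$, we have $\sum_ld_l\le e^{-x}/2$. Writing $b=l+1$, we have $\zeta_l=me^{-x'}$, where $x'=bx+\ln2+\sum_{j=2}^bf(j)$. In particular,
$$b(x+1)\le x'\le b\,(x+f(b)).\tag{5}$$

*Step $l$* is the interval $[t+l-1,t+l)$. In the shift class we only use $l\le\lceil\tau\rceil$, and we end step $\lceil\tau\rceil$ at time $t+\tau$.

Consider the jobs not started before $t$, with their assignment after any moves at time $t$. Let $n_{i,l}$ be the weight of those on machine $i$ that have been neither started nor moved again by the end of step $l$. Let $M_l$ be the weight of those whose first such move occurs during step $l$. In the shift class, $M_l=0$. Put
$$Z_l=\sum_i\Big(n_{i,l}-\frac{e^{-x}}2+d_1+\dots+d_l\Big)^+.$$
Then $Z_l$ is at most the unstarted weight at the end of step $l$. If the unstarted weight at time $t$ is at least $me^{-x}$, then $Z_0\ge\zeta_0$.

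Write $Z_{l-1}=\sum_iz_i^+$, where $z_i$ is the expression in parentheses for $l-1$. Take the variables $G_i$ for the time $t+l-1$. Machine $i$ starts weight at most $qG_i$ during step $l$, so
$$Z_l+M_l\ge\sum_i(z_i+d_l-qG_i)^+.$$
Say that $(t,x,l)$ *fails* if $Z_{l-1}\ge\zeta_{l-1}$ but $Z_l+M_l<2\zeta_l$. If $\zeta_l\ge\Gamma$, then $q\le d_l\le1$. By Lemma A.4, the triple then fails with probability at most $2/\zeta_l\le2/\Gamma$.

*A union bound.* Every sequence $b_0,b_1,\dots$ of integers $\ge2$ determines pairs $(t_k,x_k)$ as follows. The number $x_{k+1}$ is the value $x'$ for $x=x_k$ and $b=b_k$. In the delay class, $t_{k+1}=t_k+\delta+b_k-2$. In the shift class, $t_{k+1}=t_k+\tau$, and we only allow $b_k\le\lceil\tau\rceil+1$.

We need the triples $(t_k,x_k,b_k-1)$ with $me^{-x_{k+1}}\ge\Gamma$. By (5), these satisfy $b_0\cdots b_k\le x_{k+1}\le\ln m$. For $y\ge1$, at most $y^2$ finite sequences of integers $\ge2$ have product at most $y$. This follows by induction from $1+\sum_{b\ge2}(y/b)^2\le y^2$ for $y\ge2$. So, with probability at least $1-2/\ln m$, none of these triples fails.

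The lengths of the jobs, listed in the order in which they start, are i.i.d. So, with probability at least $1-e^{-\Gamma}$, one of the last $\lceil m\Gamma\rceil$ jobs to start is long. From now on we fix an outcome in which both events occur and the unstarted weight at $t_0$ is at least $me^{-x_0}$.

*Chaining the stages.* Stage $k$ begins with unstarted weight at least $me^{-x_k}\ge\Gamma$ at time $t_k$. We go through its steps $l=1,2,\dots$, maintaining $Z_{l-1}\ge\zeta_{l-1}$. If $\zeta_l<\Gamma$, we stop and put $r=k$ and $b_r=l+1$. Otherwise $Z_l+M_l\ge2\zeta_l$, and we proceed as follows.

* *Delay class.* If $M_l\ge\zeta_l$, then jobs of weight at least $\zeta_l$ cannot start before $t_k+l-1+\delta$. We put $b_k=l+1$ and begin stage $k+1$. Otherwise $Z_l\ge\zeta_l$, and we go to step $l+1$.
* *Shift class.* Here $Z_l\ge\zeta_l$. If $l=\lceil\tau\rceil$, we put $b_k=l+1$ and begin stage $k+1$. Otherwise we go to step $l+1$.

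By (5), this procedure stops, and $b^*\le\ln m+1$. When it stops, the unstarted weight at time $t_r+b_r-2$ is at least $\Gamma$. So a long job starts at or after this time, and $C_{\max}\ge t_r+b_r-1$. This is the claimed bound on the makespan.

It remains to prove (2). The stopping rule and (5) give
$$\ln m-3\ln\ln m<x_{r+1}\le b_0\cdots b_r\Big(x_0+\sum_{k=0}^r\frac{f(b_k)}{b_0\cdots b_{k-1}}\Big).$$
Let $k^*$ be the first index with $b_k\ge\ln b^*$.

* The terms with $k<k^*$ have numerators $O(\ln\ln(b^*+1))$ and denominators at least $2^k$.
* The term $k^*$ is at most $f(b^*)=\ln b^*+O(\ln\ln(b^*+1))$.
* The terms with $k>k^*$ have numerators $O(\ln b^*)$ and denominators at least $2^{k-1}\ln b^*$.

So the sum is at most $\ln b^*+O(\ln\ln(b^*+1))$, which proves (2). ∎

*Proof of Lemma 3.4.* For $k\le k_0$, let $V_k$ be the weight of the jobs not started before $k\Delta$. Let $F_k$ be the number of machines that have started no long job before $k\Delta$. Since $k\Delta\le1$, each of the other machines has started exactly one. So $K-m+F_k$ long jobs are unstarted.

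Given the past, this number is binomial with mean $V_k\le m$. By Chebyshev's inequality, it is within $m^{2/3}$ of $V_k$, and $|K-m|\le3m^{2/3}$, except with probability $O(m^{-1/3})$. As $k_0=o(\ln m)$, with probability $1-o(1)$ we have
$$|V_k-F_k|\le4m^{2/3}\qquad\text{for all }k\le k_0.\tag{6}$$

Let $k<k_0$. Condition on the decisions up to time $k\Delta$, and suppose that $F_k\ge m^{3/4}$ and $V_k\le2F_k$. In both classes, a machine can only start during $[k\Delta,(k+1)\Delta)$ jobs that are assigned to it at time $k\Delta$. Let $z_i$ be the weight of these jobs for machine $i$. If $qG_i>z_i$, the machine starts no long job in this interval.

These events are independent and have probabilities $(1-q)^{z_i/q}\ge e^{-2z_i}$. By convexity, the expected number of them that occur among the $F_k$ machines is at least $F_ke^{-2V_k/F_k}\ge e^{-4}F_k$. Chebyshev's inequality gives $F_{k+1}\ge e^{-5}F_k$, except with probability $O(m^{-3/4})$.

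We have $F_0=m$, and $me^{-5k_0}\ge m^{3/4}$ for large $m$. Also, (6) gives $V_k\le2F_k$ whenever $F_k\ge m^{3/4}$. By induction and a union bound, $F_{k_0}\ge me^{-5k_0}$ with probability $1-o(1)$. By (6), $V_{k_0}\ge me^{-5k_0-1}$. ∎
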